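\documentclass{amsart}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bl}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\tr}{tr}

\title{On the classification of numerical exceptional collections of length 4: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gram matrix of a full exceptional collection of length 4 on a surface satisfies two Diophantine equations due to Bondal. De Thanhoffer de V\"olcsey and Van den Bergh showed that, up to mutation, every nonzero solution comes from $\PP^1\times\PP^1$ or from a numerical blowup of $\PP^2$.

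We prove their theorem by a descent on the four coordinates of a single vector. The proof uses only linear algebra, can be checked by hand, and does not assume Markov's result for length 3.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K$ be a free abelian group of finite rank with an integral bilinear form $\bl{-}{-}$. A basis $(e_i)_i$ of $K$ is \emph{exceptional} if its Gram matrix $M=(\bl{e_i}{e_j})_{ij}$ is upper unitriangular. The signed braid group acts on such bases, and on their Gram matrices, by mutations and sign changes (see \S\ref{sec:mut}).

The motivating example is the Grothendieck group of a smooth projective surface, with the Euler form and the basis given by a full exceptional collection. There the Serre automorphism $s=M^{-1}M^{\tp}$ is unipotent \cite{BP}. In rank 3 unipotency amounts to the equation $a^2+b^2+c^2=abc$, whose nonzero solutions form one orbit by a theorem of Markov \cite{Markov}. In rank 4, with
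\begin{equation}\label{eq:M}
M=\begin{bmatrix}
1&a&b&c\\
0&1&d&e\\
0&0&1&f\\
0&0&0&1
\end{bmatrix},
\end{equation}
it amounts to Bondal's equations \cite{Bondal}
\begin{equation}\label{eq:bondal}
\begin{cases}
acdf-abd-ace-bcf-def+a^2+b^2+c^2+d^2+e^2+f^2=0,\\
af-be+cd=0.
\end{cases}
\end{equation}
Our purpose is to give a short proof of the main result of \cite{dTVdB}.

\begin{maintheorem}[de Thanhoffer de V\"olcsey--Van den Bergh]\label{thm:main}
Let $M\neq I$ be an integral solution of \eqref{eq:bondal}. The orbit of $M$ under the signed braid group contains exactly one of the matrices
\[
M'=\begin{bmatrix}
1&2&2&4\\
0&1&0&2\\
0&0&1&2\\
0&0&0&1
\end{bmatrix},
\qquad
M_n=\begin{bmatrix}
1&n&2n&n\\
0&1&3&3\\
0&0&1&3\\
0&0&0&1
\end{bmatrix}\quad(n=0,1,2,\dots).
\]
\end{maintheorem}

The identity matrix $I$, that is, the solution $a=\dots=f=0$, is an orbit by itself. It has to be excluded, and this is left implicit in \cite{dTVdB}. The matrix $M'$ comes from $\PP^1\times\PP^1$ and $M_1$ from the blowup of $\PP^2$ at a point. For noncommutative surfaces realizing $M_n$ with $n\ge2$, see \cite{BelmansPresotto}.

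\medskip

The proof in \cite{dTVdB}, modelled on Rudakov's work \cite{Rudakov}, first equips $K$ with a codimension filtration, a Picard group, a canonical class and a rank function. It then minimizes the sum of the ranks of a basis and studies a configuration of four vectors in the real Picard plane. This leaves a case that is settled by numerical blowdown and Markov's theorem, and three one-parameter families that are settled by explicit braid words. Lattices with $(s-1)^2=0$ need a separate argument, which uses computer algebra. Related reductions exist in every rank \cite{Perling,Kuznetsov,Krah}, but they impose conditions on the Picard lattice, such as its signature, which are not among the hypotheses of Theorem~\ref{thm:main}.

We also argue by descent, but the only structure we put on $K$ is one vector. Let $R\subset K$ be the radical of the alternating form $\{v,w\}=\bl{v}{w}-\bl{w}{v}$.

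\begin{mainprop}\label{prop:point}
Let $M\neq I$ be an integral solution of \eqref{eq:bondal}, and let $K=\Z^4$ with $\bl{v}{w}=v^{\tp}Mw$. Then there is a nonzero $p\in R$ such that $\bl{p}{R}=0$.
\end{mainprop}

We mutate until the coordinates of $p$ are as small as possible. These coordinates satisfy five simple relations (Lemma~\ref{lem:rel}), from which the Gram matrix can be read off: we get some $M_n$ if a coordinate vanishes, and $M'$ otherwise. A comparison of signs in three of the relations takes the place of the plane geometry. No blowdown is needed, no families remain to be identified, and the case $(s-1)^2=0$ plays no special role.

Several ingredients are known. On a surface one can take for $p$ the class of a point, and in general $p$ is a multiple of a point-like element in the sense of Kuznetsov \cite[\S3]{Kuznetsov}. Its coordinates are proportional to the ranks of the dual basis, so our descent is dual to that of \cite{Rudakov,dTVdB}. The move $\epsilon_2\sigma_1$ in \S\ref{sec:case2} is a variant of one in \cite[\S6.7]{dTVdB}. Finally, the relations \eqref{eq:r1}--\eqref{eq:r3} appear in the study of quiver gauge theories as anomaly cancellation, and Herzog \cite[\S5]{Herzog} used them to restrict the directions of the arrows in quivers with four nodes. No result of these papers is used below.

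\section{Preliminaries}

From now on $K$ is the lattice in Proposition~\ref{prop:point}.

\subsection{The class of a point}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Let $q_1,q_2$ be the left-hand sides in \eqref{eq:bondal}. The matrix $s=M^{-1}M^{\tp}$ satisfies $\bl{v}{sw}=\bl{w}{v}$, and $R=\ker(M-M^{\tp})=\ker(s-1)$. The alternating matrix $M-M^{\tp}$ has Pfaffian $q_2=0$, so its rank is at most 2. Hence $s$ has eigenvalues $1,1,\lambda,\mu$, where $\lambda\mu=\det s=1$. From
\[
M^{-1}=\begin{bmatrix}
1&-a&ad-b&ae+bf-adf-c\\
0&1&-d&df-e\\
0&0&1&-f\\
0&0&0&1
\end{bmatrix}
\]
we get $\tr s=\sum_{i,j}(M^{-1})_{ij}M_{ij}=4-q_1=4$. Thus $\lambda=\mu=1$, and $s-1$ is nilpotent. It is nonzero because $M\ne I$, so its kernel $R$ contains a nonzero element of the form $p=(s-1)w$ with $w\in K$. For $v\in R$ we have $\bl{p}{v}=\bl{v}{p}=\bl{w}{v}-\bl{v}{w}=0$.
\end{proof}

\subsection{Relations among its coordinates}

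We fix $p$ once and for all. Whenever an exceptional basis $E=(e_1,e_2,e_3,e_4)$ of $K$ is under discussion, $a,\dots,f$ denote the entries of its Gram matrix, as in \eqref{eq:M}, and we write
\[
p=x_1e_1+x_2e_2+x_3e_3+x_4e_4,\qquad S=x_1^2+x_2^2+x_3^2+x_4^2>0.
\]

\begin{lemma}\label{lem:rel}
In every exceptional basis we have
\begin{align}
cx_4&=-ax_2-bx_3,\label{eq:r1}\\
ex_4&=ax_1-dx_3,\label{eq:r2}\\
fx_4&=bx_1+dx_2,\label{eq:r3}\\
bx_2&=dx_1+adx_2+ax_3,\label{eq:r4}\\
S&=-ax_1x_2-fx_3x_4.\label{eq:r5}
\end{align}
\end{lemma}

\begin{proof}
The first three relations say that $\{e_i,p\}=0$ for $i=1,2,3$.

Put $k=de_1-be_2+ae_3$. Then $\{k,e_i\}=0$ for $i=1,2,3$, and $\{k,e_4\}=af-be+cd$ is the Pfaffian of $\{-,-\}$, which vanishes since $R\neq0$. So $k\in R$, and \eqref{eq:r4} follows from
\[
0=\bl{p}{k}=dx_1-b(ax_1+x_2)+a(bx_1+dx_2+x_3).
\]

Put $v=x_1e_1+x_2e_2$ and $w=x_3e_3+x_4e_4$. Then $\bl{w}{v}=0$, and therefore $\bl{v}{w}=\{v,w\}=\{v,p\}=0$. Hence $\bl{v}{v}+\bl{w}{w}=\bl{p}{p}=0$, which is \eqref{eq:r5}.
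\end{proof}

\section{Mutation and minimal bases}\label{sec:mut}

The signed braid group is generated by the sign changes $\epsilon_i\colon e_i\mapsto-e_i$ and the mutations $\sigma_1,\sigma_2,\sigma_3$. The mutation $\sigma_i$ affects only the pair $(v,w)=(e_i,e_{i+1})$. With $h=\bl{v}{w}$, it is given by
\[
\sigma_i\colon(v,w)\mapsto(w-hv,\,v),\qquad
\sigma_i^{-1}\colon(v,w)\mapsto(w,\,v-hw).
\]
We call an exceptional basis \emph{minimal} if it minimizes $\sum_i|x_i|$ in its orbit and all $x_i\ge0$. Since sign changes are allowed, every orbit contains a minimal basis.

\begin{lemma}\label{lem:rot}
The \emph{rotation} $\sigma_3\sigma_2\sigma_1$ shifts both $(x_1,x_2,x_3,x_4)$ and $(a,d,f,-c)$ cyclically one step to the left. In particular it preserves minimality.
\end{lemma}

\begin{proof}
The new basis is $(e_2',e_3',e_4',e_1)$, where $e_j'=e_j-\bl{e_1}{e_j}e_1$. For $i,j\ge2$ we have $\bl{e_i'}{e_j'}=\bl{e_i}{e_j}$ and $\bl{e_j'}{e_1}=-\bl{e_1}{e_j}$. By \eqref{eq:r1} we have $p=x_2e_2'+x_3e_3'+x_4e_4'+x_1e_1$.
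\end{proof}

\begin{lemma}\label{lem:pair}
Let $E$ be minimal. If $x_i,x_{i+1}>0$ and $h=\bl{e_i}{e_{i+1}}<0$, where $1\le i\le3$, then
\[
-hx_ix_{i+1}\ge 2\max(x_i,x_{i+1})^2.
\]
\end{lemma}

\begin{proof}
The mutations $\sigma_i$ and $\sigma_i^{-1}$ replace the coordinates $(x,y)=(x_i,x_{i+1})$ by $(y,x+hy)$ and $(y+hx,x)$ respectively. Minimality gives $|x+hy|\ge x$. As $hy<0$, this means $-hy\ge2x$. In the same way $-hx\ge2y$.
\end{proof}

\section{The classification}

We now prove Theorem~\ref{thm:main}. Let $E$ be a minimal basis in the orbit of the standard basis of $K$. There are three steps.
\begin{enumerate}
\item If some $x_i$ is zero, we reach one of the matrices $M_n$.
\item If no $x_i$ is zero, we reach $M'$.
\item We show that these matrices lie in different orbits.
\end{enumerate}

\subsection{Case 1: a coordinate vanishes}

After rotating we have $x_1=0$. Then \eqref{eq:r5}, \eqref{eq:r3} and \eqref{eq:r2} give in turn
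\begin{equation}\label{eq:three}
S=-fx_3x_4=-dx_2x_3=ex_2x_4.
\end{equation}
So $x_2,x_3,x_4>0$ and $d,f<0$. Let $x\le y\le z$ be the numbers $x_2,x_3,x_4$ in increasing order. By \eqref{eq:three}, $S=x^2+y^2+z^2$ is a multiple of $yz$. It exceeds $2yz$, so
\[
0\ge 3yz-S=(y^2-x^2)+(z-y)(2y-z).
\]
Lemma~\ref{lem:pair} for $i=2,3$ gives $S\ge2z^2$. Hence $z^2\le 2y^2$, and so $2y-z>0$. The displayed inequality now forces $x=y=z$.

Thus $d=f=-3$ and $e=3$ by \eqref{eq:three}. Then $b=-2a$ by \eqref{eq:r4}, and $c=a$ by \eqref{eq:r1}. Changing the sign of $e_3$, and also that of $e_1$ if $a<0$, we obtain $M_{|a|}$.

\subsection{Case 2: no coordinate vanishes}\label{sec:case2}

The entries $a$ and $d$ cannot both be nonnegative. If they were, we would get $b\ge0$ from \eqref{eq:r4}, then $f\ge0$ from \eqref{eq:r3}, and then $S\le0$ from \eqref{eq:r5}. By Lemma~\ref{lem:rot}, the same holds for any two cyclically adjacent terms of $(a,d,f,-c)$. So two opposite terms are negative, and after rotating we have $a,f<0$. Now \eqref{eq:r5} and Lemma~\ref{lem:pair} give
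\[
S=-ax_1x_2-fx_3x_4\ge2\max(x_1,x_2)^2+2\max(x_3,x_4)^2\ge S.
\]
Equality holds throughout, so
\[
x_1=x_2=:x,\qquad x_3=x_4=:y,\qquad a=f=-2.
\]
Rotating twice if necessary, we may assume $y\le x$.

Put $u=e_1+e_2$ and $m=2y/x$. By \eqref{eq:r3} we have $\bl{u}{e_3}=b+d=-m$. The moves $(\epsilon_2\sigma_1)^{\pm1}$ replace $(e_1,e_2)$ by $(e_1\pm u,e_2\mp u)$. They preserve $u$, $a$, $f$ and the coordinates of $p$, hence also minimality, and they replace $d$ by $d\pm m$. We may therefore arrange that $-m\le d<0$. Lemma~\ref{lem:pair} for $i=2$ then gives
\[
2x/y\le -d\le m=2y/x.
\]
Since $y\le x$, it follows that $x=y$, $m=2$ and $d=-2$.

One more application of $\epsilon_2\sigma_1$ makes $d=0$. Then $b=-2$, $e=-2$ and $c=4$ by \eqref{eq:r3}, \eqref{eq:r2} and \eqref{eq:r1}. Changing the signs of $e_2$ and $e_3$, we obtain $M'$.

\subsection{The orbits are distinct}

Matrices in one orbit define isometric lattices, so it suffices to tell the lattices apart. The number $g=\gcd(a,\dots,f)$ generates the ideal of values of $\{-,-\}$, and so is an isometry invariant. It equals $2$ for $M'$ and $\gcd(n,3)$ for $M_n$. This separates $M'$ from every $M_n$.

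For $M_n$, the radical $R$ has rank 2 and contains $v=(0,1,-1,1)^{\tp}$ and $w=(3,-n,0,n)^{\tp}$. Since $w/g$ is primitive, the third coordinates show that $v,w/g$ is a basis of $R$. From $M_nv=(0,1,2,1)^{\tp}$ and $M_nw=(3,2n,3n,n)^{\tp}$ we get
\[
\bl{v}{v}=\bl{v}{w}=\bl{w}{v}=0,\qquad \bl{w}{w}=9-n^2.
\]
Hence the values of $g^2\bl{r}{r}$ for $r\in R$ are exactly the numbers $(9-n^2)t^2$ with $t\in\Z$. This set is an isometry invariant, and it determines $n\ge0$. The proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
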